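\documentclass[prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Consistent matter-coupled subsectors of gauged $\mathcal{N}=8$, $D=4$ supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treating the fields of $D=4$ maximal supergravity as forms on $\mathbb{C}^8$, we obtain necessary and sufficient conditions for a subsector with at least two gravitini to be a consistent truncation. The conditions are linear in the embedding tensor, are imposed at a single point of the scalar manifold, and involve neither a structure group nor a higher-dimensional origin. They determine which massless vector multiplets can be added to the pure supergravity about any supersymmetric vacuum. As an application, 11D supergravity on $\textrm{S}^7$ and massive type IIA supergravity on $\textrm{S}^6$ are shown to truncate to the gauged $T^3$ model about their $\mathcal{N}=2$, $\textrm{SU}(3)\times\textrm{U}(1)$ vacua. On the conformal manifold of $\mathcal{N}=2$ S-folds of type IIB, a truncation to the supergravity and flavour multiplets exists only along a line through the $\mathcal{N}=4$ point.
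\end{abstract}

\maketitle

\section{Introduction}

The best understood consistent truncations of 11D and type II supergravity keep the supergravity multiplet alone. Their existence about every supersymmetric AdS solution was conjectured in \cite{GV} and proved in \cite{CJPW}, using generalised $\textrm{G}_\textrm{S}$-structures with constant singlet intrinsic torsion. Explicit four-dimensional examples include \cite{LNV,Varela,RS}. To describe states with flavour charges in the dual field theory one must also keep massless vector multiplets, and for these there is no comparable existence theorem.

When the solution is a vacuum of a gauged maximal supergravity, the question can be posed in the lower dimension. The traditional method retains the singlets of a symmetry of the gauging \cite{Warner}. Guarino, Sterckx and Trigiante \cite{GST} showed that the group $\textrm{G}_\textrm{S}$ need not be a symmetry, and that an upliftable supergravity contains the pure $\N'$-extended supergravity about each of its $\N'$-supersymmetric vacua. Two later works removed the need for an uplift. Pico and Varela \cite{PV} gave sufficient conditions for a $\textrm{G}_\textrm{S}$-invariant sector to be consistent, one of which is quadratic in the embedding tensor and must hold for all values of the retained scalars. Rudra, Sterckx and Trigiante \cite{RST} proved in the lower dimension that a singlet intrinsic torsion suffices for supersymmetric sectors, and that the pure supergravity sector is always consistent.

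These criteria start from a group and are only known to be sufficient. They do not decide whether a truncation with a prescribed matter content exists, which is what \cite{GST} asked for the flavour multiplet of the $\N=2$ S-folds. In this letter we give an exact criterion for $D=4$ maximal supergravity. Regarding gravitini, vectors, spin-$1/2$ fields and scalars as one-, two-, three- and four-forms on $\mathbb{C}^8$, we prove the following:
\\[-3mm]

\noindent\textit{``A subsector with at least two gravitini is consistent if and only if it is a subalgebra of the exterior algebra obeying conditions (ii)--(v) below at one point. About any AdS$_4$ or Mkw$_4$ vacuum with $\N'\geq1$ supersymmetries, a set $U$ of massless vector multiplets can be added to the pure supergravity if and only if it is closed under the gauge algebra and satisfies $U\wedge U=0$ for $\N'=1,3$, or $U\wedge U\subset *U$ for $\N'=2$. For $\N'=4$ gauge closure is enough.''}
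\\[-3mm]

\noindent Here $*$ is the Hodge dual in the space of broken supersymmetries. The case $U=0$ is the theorem of \cite{GST,RST} for these theories. Our kinematical conditions are close to those found from the supersymmetry rules in \cite{ADF}, and resemble the usual closure conditions on expansion forms in flux compactifications \cite{KPM}.

We illustrate both directions of the criterion. Sufficiency gives embeddings of the gauged $T^3$ model in M-theory and in massive IIA, which enlarge the minimal truncations of \cite{LNV,Varela} and are, to our knowledge, new. Necessity answers the S-fold question of \cite{GST}, in the negative at generic points.

\section{$\mathcal{N}=8$, $D=4$ supergravity and forms on $\mathbb{C}^8$}

We first transcribe the results we need from \cite{dWN,dWST}, for an arbitrary embedding tensor in the $\mathbf{912}$ obeying the quadratic constraint.

Let $\Lambda=\oplus_k\Lambda^k$ be the exterior algebra of $\mathbb{C}^8$, with Hermitian product $\ip{\cdot}{\cdot}$ antilinear in the first entry. Wedge products are denoted by juxtaposition, and $\alpha^\dagger$ is the adjoint of left multiplication by $\alpha$. The antilinear Hodge dual is defined by $\beta\,{*\alpha}=\ip{\alpha}{\beta}\,\textrm{vol}$. Matrices $t\in\mathfrak{gl}(8)$ act on $\Lambda$ as derivations, and two forms of equal degree define a \emph{current} $j(\alpha,\beta)\in\mathfrak{gl}(8)$ through
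\begin{equation}
\label{current}
\textrm{tr}\big(j(\alpha,\beta)\,t\big)=\ip{\alpha}{t\beta}\ .
\end{equation}
One has $\mathfrak{e}_{7(7)}=\mathfrak{su}(8)\oplus\p$, where $\p$ consists of the four-forms $\Sigma=*\Sigma$. By invariance of the Killing form, $[\Sigma,\Sigma']$ is a non-zero multiple of the traceless part of $j(\Sigma,\Sigma')$. The $\mathbf{56}$ is the real vector space $\Lambda^2$, with symplectic form $\textrm{Im}\ip{\cdot}{\cdot}$, and $\Sigma$ acts on it as $\lambda\mapsto\lambda^\dagger\Sigma$.

The fermion shifts define an antilinear map $\mu$ on $\Lambda^1$ and a derivation $\delta$ of $\Lambda$ of degree two,
\begin{equation}
\mu\,e^i=\overline{\mathcal{A}_1^{ij}}\,e^j\ ,\qquad
\delta e^i=\tfrac16\,\mathcal{A}_2{}^i{}_{jkl}\,e^je^ke^l\ .
\end{equation}
The symmetry of $\mathcal{A}_1$ reads $\ip{\mu\epsilon}{\eta}=\ip{\mu\eta}{\epsilon}$. The tracelessness of $\mathcal{A}_2$ reads $\delta\Lambda^6=0$, which implies $\delta^\dagger=\pm{*\delta*}$.

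At a point $\V$ of the scalar manifold, the $T$-tensor assigns to each $\lambda\in\Lambda^2$ a gauge generator $T(\lambda)=Q(\lambda)+K(\lambda)\in\mathfrak{su}(8)\oplus\p$, with
\begin{equation}
\label{Ttensor}
\begin{gathered}
K(\lambda)\propto\delta\lambda+*\delta\lambda\ ,\qquad Q(\lambda)=q(\lambda)-q(\lambda)^\dagger\ ,\\
\ip{\eta}{q(\lambda)\epsilon}=a\,\ip{\delta\eta}{\epsilon\lambda}+b\,\ip{(\mu\epsilon)\eta}{\lambda}\ ,
\end{gathered}
\end{equation}
for $\epsilon,\eta\in\Lambda^1$ and constants $a,b\neq0$. Since $q(\lambda)$ and $\delta\lambda$ are complex-linear in $\lambda$, they can be recovered from $T(\lambda)$ and $T(i\lambda)$. We will do so without comment. The linear constraint includes
\begin{equation}
\label{LC}
\textrm{Im}\ip{\lambda_1}{T(\lambda_2)\lambda_3}+\textrm{cyclic}=0\ .
\end{equation}
The quadratic constraint states that every $T(\lambda)$ leaves $T$ invariant. It implies the Ward identity for the potential,
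\begin{equation}
\label{Ward}
V\,|\epsilon|^2=2\,|\delta\epsilon|^2-6\,|\mu\epsilon|^2\ .
\end{equation}
Let a dot denote the derivative along $\V e^{s\Sigma}$. The gradient flow relations, which are the linear action of $\Sigma$ on the $\mathbf{912}$, take the form
\begin{equation}
\label{flow}
\begin{aligned}
\dot Q(\lambda)&=Q(\lambda^\dagger\Sigma)-[\Sigma,K(\lambda)]\ ,\\
\dot K(\lambda)&=K(\lambda^\dagger\Sigma)+Q(\lambda)\Sigma\ ,\\
\ip{\dot\mu\epsilon}{\eta}&=c_0\,\ip{\Sigma}{\epsilon\,\delta\eta+\eta\,\delta\epsilon}\ ,\\
\dot\delta\epsilon&=c_1\,(\mu\epsilon)^\dagger\Sigma+c_2\,\delta^\dagger(\epsilon\Sigma)+c_3\,\epsilon\,\delta^\dagger\Sigma\ .
\end{aligned}
\end{equation}
The values of the constants $c_i$ will not matter.

The fermions are $\psi\in\Lambda^1$ and $\chi\in\Lambda^3$. Let $A$ be the $56$ vector fields, $F$ their covariant field strength including its two-form term, and $H=\V^{-1}F\in\Lambda^2$. The composite connection $\mathcal{Q}$ and the vielbein $\mathcal{P}$ are the two parts of $\V^{-1}d\V+T(\V^{-1}A)$. Omitting spacetime and spinor structure and numerical coefficients, the field equations other than Einstein's are
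\begin{equation}
\label{eom}
\begin{aligned}
D\psi&\sim\mu\psi+\delta^\dagger\chi+\psi^\dagger H+H^\dagger\chi+\chi^\dagger\mathcal{P}\ ,\\
D\chi&\sim\delta\psi+*\delta\chi+\psi H+*(\chi H)+\psi^\dagger\mathcal{P}\ ,\\
H^-&\sim O\ ,\\
\ip{\lambda}{\V^{-1}DF}&\sim\ip{\delta\lambda}{J}+\textrm{tr}\big(j\,q(\lambda)^\dagger\big)\ ,\\
\ip{\Sigma}{DJ}&\sim\textrm{Re}\ip{\Sigma}{(H+O)^2+j\mathcal{P}}+\dot{\mathcal{U}}\ .
\end{aligned}
\end{equation}
The third line is the twisted self-duality condition, and
\begin{equation}
\label{bilinears}
\begin{aligned}
O&\sim\psi\psi+\psi^\dagger\chi+*(\chi\chi)\ ,\\
J&\sim\mathcal{P}+\psi\chi+*(\psi\chi)\ ,\qquad j\sim j(\psi,\psi)+j(\chi,\chi)\ ,\\
\mathcal{U}&\sim V+\textrm{Re}\big(\ip{\mu\psi}{\psi}+\ip{\chi}{\delta\psi}+\ip{*\chi}{\delta\chi}\big)\ .
\end{aligned}
\end{equation}
The mass, minimal, Pauli and Noether couplings shown here all have non-zero coefficients. The fermion equations also contain cubic terms, which come from $\textrm{SU}(8)$-invariant four-fermion couplings that do not depend on the gauging.

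\section{Subalgebras and consistent truncations}

A subsector through a point $\V_0$ is specified by complex subspaces $B_k\subset\Lambda^k$ with $B_0=\Lambda^0$ and $B_{8-k}=*B_k$. It retains the metric and
\begin{equation}
\label{ansatz}
\begin{gathered}
\psi\in B_1\ ,\quad\V_0^{-1}A\in B_2\ ,\quad\chi\in B_3\ ,\\
\V=\V_0\,e^{\phi}\ ,\quad\phi\in B_4\cap\p\ ,
\end{gathered}
\end{equation}
with the two-form term in $F$ restricted in the same way as $A$. We write $B=\oplus_kB_k$ and $\N'=\dim B_1$. The subsector is \emph{consistent} if the components of (\ref{eom}) along $B^\perp$ vanish identically on (\ref{ansatz}). The sectors of \cite{GST,PV,RST} are those in which $B$ consists of all the $\textrm{G}_\textrm{S}$-invariant forms.
\\[-2mm]

\noindent\textbf{Theorem 1.} \textit{Let $\N'\geq2$, or let $\N'=1$ and $B_4=0$. The subsector is consistent if and only if, at $\V_0$,}
\begin{equation*}
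\begin{array}{rll}
\textrm{(i)}&BB\subset B\ ,&\\
\textrm{(ii)}&[\Sigma,\Sigma']\,B\subset B&\textit{for }\Sigma,\Sigma'\in B_4\cap\p\ ,\\
\textrm{(iii)}&\mu B_1\subset B_1\ ,\ \ \delta B\subset B\ ,&\\
\textrm{(iv)}&Q(\lambda)B\subset B&\textit{for }\lambda\in B_2\ ,\\
\textrm{(v)}&Q(\lambda)B\subset B^\perp&\textit{for }\lambda\in B_2^\perp\ .
\end{array}
\end{equation*}

The point $\V_0$ need not be a vacuum. Conditions (iv) and (v) are group-independent counterparts of linear conditions that appear in \cite{PV,RST}.

Not every solution is the singlet sector of a group. Take $\mathbb{C}^8=S\oplus E$ with $\dim S=4$, and let $B$ be generated by $S$ and five of the six real directions in $\Lambda^2E$. This describes $\N=4$ supergravity with five vector multiplets, and it is consistent, for instance, in the ungauged theory. However, an element of $\textrm{SU}(8)$ that fixes $B$ pointwise lies in $\textrm{SU}(E)\simeq\textrm{Spin}(6)$, and so fixes the sixth direction too. To reach this sector by symmetry one needs a second step, using a reflection in $\textrm{O}(6,6)$ that is not in $\textrm{E}_{7(7)}$.

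\subsection{Algebraic preliminaries}

Call an operator block-diagonal if it preserves both $B$ and $B^\perp$. Assume (i) and pick a unit vector $e\in B_1$. For $\alpha\in B$, multiplication by $\alpha$ and its adjoint $\alpha^\dagger=\pm{*\alpha*}$ both preserve $B$, so they are block-diagonal. It follows that \emph{a product or contraction with exactly one argument in $B^\perp$ lies in $B^\perp$}. In the same way, (iii) makes $\mu$, $\delta$ and $K$ block-diagonal.

The Leibniz rule and (\ref{current}) give $j(\alpha,\beta)^\dagger=j(\beta,\alpha)$ and
\begin{equation}
\label{jrules}
\begin{aligned}
j(\alpha_1\alpha_2,\beta)&=j(\alpha_2,\alpha_1^\dagger\beta)\pm j(\alpha_1,\alpha_2^\dagger\beta)\ ,\\
j(*\alpha,*\beta)&=\ip{\beta}{\alpha}\,\mathbb{I}-j(\beta,\alpha)\ .
\end{aligned}
\end{equation}
Using $ee^\dagger+e^\dagger e=1$, the first rule and its adjoint yield, for $\alpha,\beta\in B$,
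\begin{equation}
\label{ladder}
j(\alpha,\beta)\equiv j(e\alpha,e\beta)+j(e^\dagger\alpha,e^\dagger\beta)\ ,
\end{equation}
modulo currents of elements of $B_1$.

Now assume (ii) as well. Then \emph{all currents of elements of $B$ are block-diagonal}. In degree one, $j(\alpha,\beta)$ acts as $\beta\alpha^\dagger$. In degree two it acts as $[\beta,\alpha^\dagger]+\ip{\alpha}{\beta}$. Degree four is (ii), degree three follows from (\ref{ladder}), and higher degrees follow from (\ref{jrules}). Finally, for $\alpha,\gamma,\gamma'\in B$ and $\beta\in B^\perp$ one has $\ip{\gamma}{j(\alpha,\beta)\gamma'}=\ip{\alpha}{j(\gamma,\gamma')\beta}=0$. In particular,
\begin{equation}
\label{mixed}
[\Sigma,\Sigma']\,B\subset B^\perp\quad\textrm{for}\quad\Sigma\in B\ ,\ \Sigma'\in B^\perp\ .
\end{equation}

\subsection{Proof of necessity}

Expand (\ref{eom}) about $\V_0$. Terms that differ in their field content or in their number of derivatives must lie in $B$ separately.

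The quadratic terms with no $T$-tensor give (i). Indeed, the gravitino equation requires $B_1B_6$, $B_2B_5$, $B_3B_4\subset B_7$. The spin-$1/2$ equation requires $B_1B_2\subset B_3$ and $B_2B_3$, $B_1B_4\subset B_5$. The scalar equation requires $B_2B_2$, $B_1B_3\subset B_4$. The duality equation requires $B_1B_1\subset B_2$ and $B_1B_5$, $B_3B_3\subset B_6$. Its term linear in $\phi$, which comes from $H=e^{-\phi}\V_0^{-1}F$, requires $B_2B_4\subset B_6$. The remaining products are trivial.

The linear terms give (iii). The fermion masses require $\mu B_1\subset B_1$ and $\delta B_k\subset B$ for $k=1,3,5$. The term $K(A)$ in $\mathcal{P}$ enters the scalar equation and requires $\delta B_2\subset B_4$. The term $\ip{\delta\lambda}{d\phi}$ in the vector equation requires $\delta^\dagger B_4\subset B_2$, that is, $\delta B_4\subset B_6$.

The connection $\mathcal{Q}$ in $D\psi$ and $D\chi$ contains $[\phi,d\phi]$ and $Q(A)$, which must then preserve $B_1$ and $B_3$. An element of $\mathfrak{su}(8)$ with this property preserves $B_5$ and $B_7$ by duality, and preserves the even degrees because $\beta=e(e^\dagger\beta)+e^\dagger(e\beta)$. This gives (ii) and (iv).

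Lastly, for $\lambda\in B_2^\perp$ the vector equation requires $Q(\lambda)$ to be orthogonal to the currents of $B_1$ and $B_3$. By (\ref{jrules}) and (\ref{ladder}), these and the identity span all the currents of $B$. This gives (v).

\subsection{Proof of sufficiency}

Two things are not immediate: the conditions must propagate away from $\V_0$, and $\dot{\mathcal{U}}$ must vanish in the normal directions. We establish both at once.

Assume (i)--(v) at some point and let $\Pi$ be the projector onto $B$. Take $\Sigma\in\p$ either tangent, $\Sigma\in B$, or normal, $\Sigma\in B^\perp$. Set $\Pi'=1-\Pi$ in the first case and $\Pi'=\Pi$ in the second, so that $\Pi'\Sigma=0$ in both. We claim that, for $\lambda\in B_2$,
\begin{equation}
\label{claim}
\Pi'\dot\mu\,\Pi=0\ ,\quad\Pi'\dot Q(\lambda)\,\Pi=0\ ,\quad\Pi'\dot\delta\,\Pi=0\ .
\end{equation}

For $\epsilon\in B_1$ and $\eta\in\Pi'\Lambda^1$, the form $\epsilon\,\delta\eta+\eta\,\delta\epsilon$ lies in $\Pi'\Lambda$ and is orthogonal to $\Sigma$. By (\ref{flow}) this is the first relation.

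Consider next the two terms of $\dot Q(\lambda)$. If $\lambda$ and $\Sigma$ both lie in $B$, these terms preserve $B$ by (iv) and (ii). If one lies in $B$ and the other in $B^\perp$, they map $B$ to $B^\perp$ by (v) and (\ref{mixed}). This proves the second relation. It also shows that $\dot Q$ obeys (v) when $\Sigma$ is tangent.

We prove the third relation degree by degree. On $B_1$ and $B_2$, the expressions for $\dot\delta\epsilon$ and $\dot K(\lambda)$ in (\ref{flow}) are block-diagonal operators acting on $\Sigma$, so $\Pi'$ annihilates them. On $B_5$ and $B_4$, Hodge duality turns the relation into $\Pi\dot\delta\,\Pi'=0$ on $\Lambda^1$ and $\Lambda^2$. For normal $\Sigma$ this has just been shown. For tangent $\Sigma$ and $\epsilon,\lambda\in B^\perp$, the term $Q(\lambda)\Sigma$ lies in $B^\perp$ by (v), and every other term has exactly one argument in $B^\perp$.

Only $B_3$ remains. The Leibniz rule covers $B_1B_2$, which is all of $B_3$ if $B_4=0$. Otherwise take orthonormal $e^1,e^2\in B_1$ and set $\lambda_0=e^1e^2$. It suffices to consider $\chi\in B_3$ with no legs along $e^1$ or $e^2$. Let $\xi=\Pi'\dot\delta\chi$. The results on $B_1$ and $B_4$ give
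\begin{equation}
e^i\xi=\Pi'\dot\delta(e^i\chi)-(\Pi'\dot\delta e^i)\,\chi=0\ ,\qquad i=1,2\ ,
\end{equation}
so that $\xi=\lambda_0\lambda_0^\dagger\xi$. For one-forms $\eta$ orthogonal to $e^1$ and $e^2$, the last term in (\ref{Ttensor}) drops out and $\dot q(\lambda_0)^\dagger\eta=\bar a\,\lambda_0^\dagger\dot\delta\eta$. Both sides act as derivations on products of such one-forms. Therefore
\begin{equation}
\bar a\,\lambda_0^\dagger\xi=\Pi'\dot q(\lambda_0)^\dagger\chi=0\ ,
\end{equation}
by the second relation. Hence $\xi=0$, and (\ref{claim}) is proved.

Conditions (iii)--(v) define a real linear subspace of the $\mathbf{912}$. The tangent case shows that $B_4\cap\p$ preserves this subspace, so the conditions hold at every point $\V_0e^\phi$. The normal case then applies at every such point, and shows that the fermionic terms in $\dot{\mathcal{U}}$ vanish. Differentiating (\ref{Ward}) with $\epsilon=e$ gives, in addition,
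\begin{equation}
\dot V=4\,\textrm{Re}\ip{\delta e}{\dot\delta e}-12\,\textrm{Re}\ip{\mu e}{\dot\mu e}=0\ .
\end{equation}

By (i) and (ii), $B_4\cap\p$ and its commutators span a Lie algebra that preserves $B_2$. Together with (iii) and (iv), this implies that on (\ref{ansatz}) the connection $\mathcal{Q}$ is block-diagonal, $\mathcal{P}\in B_4$, and $H,\ \V^{-1}DF\in B_2$. The source of the vector equation vanishes for $\lambda\in B_2^\perp$ by (iii) and (v). Every other term in (\ref{eom}) is a block-diagonal operator acting on an element of $B$.

The coefficients of the four-fermion terms are not needed. An $\textrm{SU}(8)$ invariant is built from Kronecker deltas and Levi-Civita symbols. With four fermions, this leaves products of two Hermitian products, traces of two currents, and $\ip{\chi}{\psi\psi\psi}$, $\psi\psi\chi\chi$, $(\psi^\dagger\chi)\chi\chi$ with their conjugates. Each of these vanishes when exactly one argument lies in $B^\perp$. This completes the proof of Theorem~1.

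The supersymmetry variations are made of the same operations as (\ref{eom}). Those with parameter in $B_1$ therefore preserve (\ref{ansatz}), and the subsector is an $\N'$-extended supergravity.

\section{Vector multiplets about a supersymmetric vacuum}

Let $\V_0$ now be a supersymmetric AdS$_4$ or Mkw$_4$ vacuum. The unbroken supersymmetries span $S=\ker\delta\cap\Lambda^1$, of dimension $\N'$, and we set $E=S^\perp$. By (\ref{Ward}), $S$ is the lowest eigenspace of the non-negative operator $\mu^2$. Thus $\mu$ preserves $S$ and $E$, and is invertible on $E$.

The massless vectors and their duals span $M=\ker\delta\cap\Lambda^2$, which contains $\Lambda^2S$. For $\lambda\in M$, the generators $T(\lambda)$ and $T(i\lambda)$ are compact and leave $T$ invariant. So $q(\lambda)$ and $q(\lambda)^\dagger$ commute with $\delta$ and preserve $S$, $E$ and $M$. We draw three consequences, parts of which appear in \cite{GaST}.

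First, take $\eta\in S$ and $\epsilon\in E$ in (\ref{Ttensor}). This gives $\ip{(\mu\epsilon)\eta}{\lambda}=0$, so that
\begin{equation}
M=\Lambda^2S\oplus U_0\ ,\qquad U_0\subset\Lambda^2E\ .
\end{equation}
Second, take $\eta\in E$ and $\epsilon\in S$. The $b$-term now vanishes and we obtain
\begin{equation}
\label{vac1}
\delta^\dagger(\epsilon\lambda)=0\qquad\textrm{for }\epsilon\in S\ ,\ \lambda\in M\ .
\end{equation}
Third, take $\lambda_2\in\Lambda^2S$ and $\lambda_1,\lambda_3\in U_0$ in (\ref{LC}). Only the first term survives, so
\begin{equation}
\label{vac2}
q(\lambda)\,U_0=Q(\lambda)\,U_0=0\qquad\textrm{for }\lambda\in\Lambda^2S\ .
\end{equation}

For $\N'\leq4$, a set of massless vector multiplets is a complex subspace $U\subset U_0$, with $U=*_EU$ if $\N'=4$. Together with the supergravity multiplet it spans
\begin{equation}
\label{BU}
B(U)=\Lambda S\otimes\big(\mathbb{C}+U+*_EU+\mathbb{C}\,\textrm{vol}_E\big)\ .
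\end{equation}

\noindent\textbf{Theorem 2.} \textit{The subsector $B(U)$ is consistent if and only if $Q(u)U\subset U$ for all $u\in U$, and}
\begin{equation}
\label{UU}
\begin{array}{ll}
UU=0&\textit{for }\N'=1,3\ ,\\
UU\subset*_EU\quad&\textit{for }\N'=2\ .
\end{array}
\end{equation}

To prove it, note that (\ref{UU}) is condition (i), which is automatic for $\N'=4$, and that $Q(u)U\subset U$ is part of (iv). Both are therefore necessary. Assume them. Since $B_4=0$ for $\N'=1$, Theorem~1 applies, and we check its remaining conditions.

Condition (iv) holds because, by (\ref{vac2}), all $Q(\lambda)$ with $\lambda\in B_2$ preserve $S$, $E$ and $U$. By (\ref{jrules}), the currents of $B(U)$ are combinations of the identity and the currents of $S$ and $U$. These have degree one and two and so preserve $B(U)$, which gives (ii).

For (iii), the Leibniz rule shows that $\delta$ annihilates $\Lambda S\otimes(\mathbb{C}+U)$. So does
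\begin{equation}
\delta^\dagger=\sum_{k<l<m}\big[\delta^\dagger(e^ke^le^m)\big]\,(e^ke^le^m)^\dagger\ .
\end{equation}
To see this, use a basis adapted to $S\oplus E$ and act on $\sigma$ or $\sigma u$, with $\sigma\in\Lambda S$ and $u\in U$. The terms with three indices in $S$ vanish by (\ref{vac1}). Those with two indices $k,l$ in $S$ sum to a multiple of $q(e^ke^l)u$, by (\ref{Ttensor}), and vanish by (\ref{vac2}). Those with one index $k$ in $S$ sum to a multiple of $\delta^\dagger(e^ku)$ and vanish by (\ref{vac1}). The rest vanish because $u$ has only two legs. By Hodge duality, $\delta B(U)=0$.

For (v), let $\lambda\in B_2^\perp$. It suffices to test $Q(\lambda)$ against the currents of $S$ and $U$. For $\epsilon,\eta\in S$ both terms in (\ref{Ttensor}) vanish. For $u,u'\in U$, gauge closure reduces (\ref{LC}) to $\textrm{Im}\ip{u'}{T(\lambda)u}=0$. Since $K(\lambda)\in B^\perp$ and $U$ is complex, this is $\ip{u'}{Q(\lambda)u}=0$. Theorem~2 is proved.

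The same argument gives the pure theories for $\N'=5$ and $\N'=6$, with $U=0$ and $U=\Lambda^2E$ respectively. In the latter case $\Lambda^2E$ is massless because $\delta^\dagger\Lambda S=0$.

\section{M-theory and type II applications}

\subsection{The $T^3$ model from $\textrm{S}^7$ and $\textrm{S}^6$}

The $\textrm{SO}(8)$ and dyonic $\textrm{ISO}(7)$ theories each have an $\N=2$ AdS$_4$ vacuum with $\textrm{SU}(3)\times\textrm{U}(1)$ symmetry \cite{Warner,NW,GJV}. In both, $E=\mathbf{3}\oplus\bar{\mathbf{3}}$ and $U_0$ is the octet. We identify its elements $u=u_k{}^l f^k\tilde f_l$ with traceless complex $3\times3$ matrices. Then
\begin{equation}
u\wedge u\propto*_E(\textrm{adj}\,u)^\dagger\ ,\qquad Q(u)=\kappa u-(\kappa u)^\dagger\ ,
\end{equation}
where $\textrm{adj}$ is the adjugate and, in this subsection, $\dagger$ is the matrix adjoint. The second relation follows from $\textrm{SU}(3)$ covariance, with $\kappa\neq0$ because $\textrm{SU}(3)$ is gauged.

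Suppose that $U\neq0$ satisfies Theorem~2. Then $\textrm{adj}\,u$ is traceless, that is, $\textrm{tr}\,u^2=0$ for all $u\in U$. Gauge closure puts the Hermitian matrix $[u^\dagger,u]$ in $U$, so this matrix vanishes. A complex space of normal matrices is simultaneously diagonalisable, and $\textrm{tr}\,u=\textrm{tr}\,u^2=0$ then leaves, up to $\textrm{SU}(3)$, only
\begin{equation}
\label{uT3}
U=\mathbb{C}\,u\ ,\quad u=\textrm{diag}(1,\omega,\omega^2)\ ,\quad\omega=e^{2\pi i/3}\ .
\end{equation}
Conversely, this matrix obeys $(\textrm{adj}\,u)^\dagger=u$ and $[u^\dagger,u]=0$. There is thus exactly one consistent extension of the minimal theory by massless vector multiplets.

At the linearised level, (\ref{uT3}) sets one Cartan field strength of $\textrm{SU}(3)$ equal to the spacetime dual of the other. It is not the singlet sector of a symmetry of the vacuum in $\textrm{SU}(8)$. Such a symmetry preserves the kernel of $Q$ in $U_0$, so it fixes $u^\dagger$ whenever it fixes $u$.

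Let us identify the model. The three forms $f^k\tilde f_k$ label the STU vector multiplets of the $\textrm{U}(1)^2$-invariant sector. In disc coordinates centred at the vacuum, the retained scalar runs along $\zeta_k=\omega^{k-1}\zeta$. This is a diagonal $\textrm{SL}(2)$, under which $B_2$ is the $\mathbf{4}$, so the special geometry is that of the $T^3$ model. The retained gauge generators are compact, annihilate $u$ and are traceless on $S$. They act trivially on the retained bosons, so the gauging is of Fayet--Iliopoulos type. Its parameter vanishes on $U$ and is a real linear function on $\Lambda^2S$, which is unique up to scale and an $\textrm{SO}(2)\subset\textrm{SL}(2)$ rotation. We obtain the standard gauged $T^3$ model, with
\begin{equation}
V=V_0\,\frac{1+|\zeta|^2}{1-|\zeta|^2}\ .
\end{equation}
Composing with the maximal truncations of \cite{dWN2,GuV} embeds it in 11D supergravity about the solution of \cite{CPW}, and in massive IIA about that of \cite{GJV}.

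The scalar sector allows an independent check. The $\mathbb{Z}_2^3$-invariant sector of the $\textrm{ISO}(7)$ theory has seven chiral fields $z_i$ in the upper half-plane. For $m=g$ its superpotential is \cite{GTV}
\begin{equation}
\label{lines}
\begin{gathered}
W=2g\Big(1+\sum_{L}\prod_{i\in L}z_i\Big)\ ,\\
L\in\{123,\,156,\,246,\,345,\,147,\,257,\,367\}\ .
\end{gathered}
\end{equation}
The F-term $D_iW$ is proportional to $W$ with $z_i$ replaced by $\bar z_i$. Up to ordering, our subsector is the curve
\begin{equation}
\label{curve}
(z_1,z_2,z_3)=\Big(\tau,\frac{1}{1-\tau},\frac{\tau-1}{\tau}\Big)\ ,\quad z_{4,5,6,7}=\frac{i}{\sqrt2}\ ,
\end{equation}
with the vacuum at $\tau_0=e^{i\pi/3}$. The F-terms of $z_{4,5,6,7}$ are proportional to $1+z_1z_2z_3$, which vanishes for all $\tau$. With these four fields frozen and $z_k=(\tau_0-\bar\tau_0\zeta_k)/(1-\zeta_k)$, a K\"ahler transformation brings $W$ to $-6g(\tau_0-\bar\tau_0\zeta_1\zeta_2\zeta_3)$. This is invariant under the phase rotations familiar from the gauged STU model \cite{HV}. One of them maps (\ref{curve}) to the diagonal, so the remaining F-terms are tangent to the curve.

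The outcome is different at the $\N=3$ vacuum of the $\textrm{ISO}(7)$ theory \cite{GaST}. There $E=\mathbf{2}\oplus\mathbf{2}\oplus\mathbf{1}$ under the flavour $\textrm{SU}(2)$, the space $U_0$ is the triplet, and $u\wedge u\propto\textrm{tr}\,u^2$. The argument above forces $u$ to be a normal $2\times2$ matrix with $\textrm{tr}\,u=\textrm{tr}\,u^2=0$, so $U=0$. The $\N=3$ truncation of \cite{Varela} has no extension by flavour multiplets alone.

\subsection{The conformal manifold of $\mathcal{N}=2$ S-folds}

The $[\textrm{SO}(6)\times\textrm{SO}(1,1)]\ltimes\mathbb{R}^{12}$ theory \cite{IST} has a family of $\N=2$ vacua with $\textrm{U}(1)_\textrm{F}$ flavour symmetry and moduli $(\varphi,\hat\chi)$, where $\varphi\geq0$ \cite{BGvM}. The $\N=4$ point is $(1,0)$. The line $\hat\chi=0$ lies in the $\mathbb{Z}_2^3$-invariant sector, whose superpotential for $c=1$ is \cite{GST2,BGvM}
\begin{equation}
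\label{WS}
\begin{aligned}
W/2g={}&1+z_3z_4z_5+(z_3-z_4z_5)\,z_6z_7\\
&+z_4(z_2z_6+z_1z_7)+z_5(z_1z_6+z_2z_7)\ .
\end{aligned}
\end{equation}
With $\rho=\sqrt{1+\varphi^2}$, the vacua are at
\begin{equation}
\label{familyII}
\begin{gathered}
z_1=z_2=\frac{i\rho}{\sqrt2}\ ,\qquad z_3=i\ ,\\
z_5=-\bar z_4=\frac{\varphi+i}{\rho}\ ,\qquad z_6=z_7=e^{i\pi/4}\ .
\end{gathered}
\end{equation}

The whole $T$-tensor can be read off from $W$. Under $\textrm{SL}(2)^7$, the $\mathbf{56}$ is a sum of blocks $(\mathbf{2},\mathbf{2},\mathbf{2})$, one for each line $L$ in (\ref{lines}). The adjoint consists of $\mathfrak{sl}(2)^7$ and blocks $(\mathbf{2},\mathbf{2},\mathbf{2},\mathbf{2})$ on the complements of the lines. The two blocks associated with $L$ carry the same $\mathbb{Z}_2^3$ character. The invariant part of the $\mathbf{912}$ is the product of the seven doublets \cite{ACFI}, and $W$ is this tensor evaluated on the vectors $(1,z_i)$. By Schur's lemma, $T$ maps block $L$ to the complementary block by contraction with this tensor.

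At a given point, $(1,z_i)$ and $(1,\bar z_i)$ have weights $\pm1$ under the torus $\textrm{U}(1)^7\subset\textrm{SU}(8)$. A weight basis of $\mathbb{C}^8$ consists of $e^0$, with all weights $\frac12$, and $e^L$, with weights $\frac12$ on $L$ and $-\frac12$ elsewhere. A generator in a block $(\mathbf{2},\mathbf{2},\mathbf{2},\mathbf{2})$ is a multilinear polynomial in four variables, and its components are its values on the $z_i$ or $\bar z_i$. Those with an even number of bars are the compact ones. The gravitino mass of $e^L$ is given by $W$ with bars off $L$. This reproduces the spectrum in \cite{BGvM} and shows that $S=\textrm{span}(e^0,e^{367})$ away from the $\N=4$ point.

Block $345$ contains the unit two-forms $\nu_4\propto e^{147}e^{246}$ and $\nu_5\propto e^{156}e^{257}$. They correspond to inserting $(\bar z_3,z_4,\bar z_5)$ and $(\bar z_3,\bar z_4,z_5)$ in (\ref{WS}). After absorbing the phases $-z_4$ and $z_5$, the complex-linear part of $T$ is, up to a common factor,
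\begin{equation}
\label{Tnu}
\begin{gathered}
\nu_4\mapsto\mathsf{F}+\frac{\varphi+1}{\rho}\,\mathsf{G}\ ,\qquad
\nu_5\mapsto\mathsf{F}+\frac{\varphi-1}{\rho}\,\mathsf{G}\ ,\\
\mathsf{F}=(z_1-z_2)(z_6-z_7)\ ,\quad\mathsf{G}=1+i+(1-i)\,z_6z_7\ .
\end{gathered}
\end{equation}
At (\ref{familyII}), a non-zero component of $\mathsf{F}$ has one bar in each factor, so $\mathsf{F}$ is compact. It annihilates $S'=\textrm{span}(e^0,e^{367},e^{345},e^{123})$ and acts on the complement $E'$ with charges $(1,1,-1,-1)$. It is the generator of $\textrm{U}(1)_\textrm{F}$. It also annihilates $\nu_4$ and $\nu_5$, because the $\mathbf{56}$ contains no $\mathbb{Z}_2^3$ singlet. Cancelling $\mathsf{G}$ in (\ref{Tnu}) gives the massless flavour vector,
\begin{equation}
\label{uS}
u=(1-\varphi)\,\nu_4+(1+\varphi)\,\nu_5\ .
\end{equation}

The modulus $\hat\chi$ is a flat deformation. It amounts to adding to the embedding tensor a Cremmer--Scherk--Schwarz term with twist proportional to $\hat\chi\,\mathsf{F}$ \cite{GS}. This shifts $\delta$ by a multiple of $\Omega\wedge\mathsf{F}$, with $\Omega$ the $\textrm{USp}(8)$-invariant two-form. It shifts $T(\lambda)$ by a multiple of $\mathsf{F}$ when $\lambda$ is neutral. Hence $S$ and (\ref{uS}) do not depend on $\hat\chi$, and $Q(u)u=0$ throughout.

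Gauge closure therefore holds, while
\begin{equation}
u\wedge u=2\,(1-\varphi^2)\,\nu_4\nu_5\ ,\qquad u\wedge u\wedge u=0\ .
\end{equation}
Since $u\wedge *_Eu\neq0$, condition (\ref{UU}) can hold only if $u\wedge u=0$. \emph{The truncation to the supergravity and flavour multiplets exists if and only if $\varphi=1$.} This agrees with the $\textrm{U}(1)^2_\textrm{R}$-invariant model of \cite{GST} and its axion-like deformation. Elsewhere the flavour field strength sources the scalar $z_3$.

We can also say what must be added. Let $\varphi\neq0,1$ and let a consistent $B$ contain $S$ and $u$. By (i) it contains $\nu_4\nu_5$ and $u^\dagger(\nu_4\nu_5)=(1+\varphi)\nu_4+(1-\varphi)\nu_5$, hence both $\nu_4$ and $\nu_5$. The values of $\mathsf{G}$ with no, one or two bars on $(z_6,z_7)$ are $2+2i$, $2$ and $0$. Its compact part thus connects $e^0$ with $e^{345}$ and $e^{367}$ with $e^{123}$, and (iv) gives $S'\subset B$. Its non-compact part is proportional to $\delta\nu_4$, which lies in $\Lambda^2S'\otimes\Lambda^2E'$ and belongs to $B$ by (iii). Contracting it with $\Lambda^2S'$ gives non-zero neutral forms of $\Lambda^2E'$ in the blocks $367$ and $123$. With $\nu_4$ and $\nu_5$, these span the four neutral directions of $\Lambda^2E'$. So $B$ contains every neutral form. The smallest consistent subsector is then the entire $\textrm{U}(1)_\textrm{F}$-invariant one, an $\N=4$ supergravity with four vector multiplets.

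\section{Conclusions}

We have reduced the consistency of a subsector of gauged $\N=8$, $D=4$ supergravity with at least two gravitini to five algebraic conditions at one point. About a supersymmetric vacuum, they show that the only obstructions to keeping massless vector multiplets are gauge closure and the wedge product of the corresponding two-forms. One consequence is the following:
\\[-3mm]

\noindent\textit{``Every solution of the gauged $T^3$ model has a local uplift to 11D supergravity, and another to massive IIA supergravity, about their $\N=2$, $\textrm{SU}(3)\times\textrm{U}(1)$ backgrounds.''}
\\[-3mm]

\noindent This applies in particular to the analytic black holes with running scalars of \cite{CK,CC}, restricted to the $T^3$ model. Explicit higher-dimensional fields follow from the formulae of \cite{dWN2,GuV}. We have not written them out, nor studied flux quantisation and global regularity.

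Our proofs concern subsectors of the form (\ref{ansatz}) in four-dimensional maximal theories with a Lagrangian. They do not cover the trombone gaugings and non-supersymmetric sectors allowed in \cite{PV}, or the other dimensions considered in \cite{GST,RST}. Subsectors with $\N'=1$ and chiral multiplets are also left open. For those, conditions (i)--(v) remain necessary, but our treatment of $\dot\delta$ on three-forms uses a second gravitino.

\begin{thebibliography}{99}
\bibitem{GV} J.~P.~Gauntlett and O.~Varela, arXiv:0707.2315.
\bibitem{CJPW} D.~Cassani, G.~Josse, M.~Petrini and D.~Waldram, arXiv:1907.06730.
\bibitem{LNV} G.~Larios, P.~Ntokos and O.~Varela, arXiv:1907.02087.
\bibitem{Varela} O.~Varela, arXiv:1908.00535.
\bibitem{RS} D.~Rovere and C.~Sterckx, arXiv:2510.24850.
\bibitem{Warner} N.~P.~Warner, Phys.\ Lett.\ B \textbf{128}, 169 (1983).
\bibitem{GST} A.~Guarino, C.~Sterckx and M.~Trigiante, arXiv:2410.23149.
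\bibitem{PV} M.~Pico and O.~Varela, arXiv:2511.15892.
\bibitem{RST} A.~Rudra, C.~Sterckx and M.~Trigiante, arXiv:2604.09137.
\bibitem{ADF} L.~Andrianopoli, R.~D'Auria and S.~Ferrara, hep-th/0110277.
\bibitem{KPM} A.-K.~Kashani-Poor and R.~Minasian, hep-th/0611106.
\bibitem{dWN} B.~de Wit and H.~Nicolai, Nucl.\ Phys.\ B \textbf{208}, 323 (1982).
\bibitem{dWST} B.~de Wit, H.~Samtleben and M.~Trigiante, arXiv:0705.2101.
\bibitem{GaST} A.~Gallerati, H.~Samtleben and M.~Trigiante, arXiv:1410.0711.
\bibitem{NW} H.~Nicolai and N.~P.~Warner, Nucl.\ Phys.\ B \textbf{259}, 412 (1985).
\bibitem{GJV} A.~Guarino, D.~L.~Jafferis and O.~Varela, arXiv:1504.08009.
\bibitem{dWN2} B.~de Wit and H.~Nicolai, Nucl.\ Phys.\ B \textbf{281}, 211 (1987); O.~Varela, arXiv:1512.04943.
\bibitem{GuV} A.~Guarino and O.~Varela, arXiv:1509.02526.
\bibitem{CPW} R.~Corrado, K.~Pilch and N.~P.~Warner, hep-th/0107220.
\bibitem{GTV} A.~Guarino, J.~Tarr\'io and O.~Varela, arXiv:1910.06866.
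\bibitem{HV} N.~Halmagyi and T.~Vanel, arXiv:1312.5430.
\bibitem{IST} G.~Inverso, H.~Samtleben and M.~Trigiante, arXiv:1612.05123.
\bibitem{BGvM} N.~Bobev, F.~F.~Gautason and J.~van Muiden, arXiv:2104.00977.
\bibitem{GST2} A.~Guarino, C.~Sterckx and M.~Trigiante, arXiv:2002.03692.
\bibitem{ACFI} G.~Aldazabal, P.~G.~C\'amara, A.~Font and L.~E.~Ib\'a\~nez, hep-th/0602089.
\bibitem{GS} A.~Guarino and C.~Sterckx, arXiv:2109.06032.
\bibitem{CK} S.~L.~Cacciatori and D.~Klemm, arXiv:0911.4926.
\bibitem{CC} D.~D.~K.~Chow and G.~Comp\`ere, arXiv:1311.1204.
\end{thebibliography}

\end{document}
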